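\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\XX}{[\bs X,\bs o,\bs\mu]}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\mstar}{\mathcal M_*}
\newcommand{\nstar}{\mathcal M^2_*}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dout}{\partial^{\mathrm{out}}}
\newcommand{\din}{\partial^{\mathrm{in}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\begin{document}

\title{Amenable Random Measured Metric Spaces\\ and F{\o}lner Tilings of Them}
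\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen Khezeli's amenability theorem for unimodular random measured metric spaces. We prove that every amenable space of infinite mass has nested equivariant tilings by bounded sets in which \emph{every} cell has a small full boundary and nearly the correct averages. No moment or bounded geometry assumption is needed. Conversely, amenability already follows when the neighborhood of a typical cell is only subexponentially larger than the cell. In particular, the outer and the full boundary can be used in the F{\o}lner conditions, which answers a question of Khezeli. We also show that approximate means and hyperfiniteness are equivalent without unimodularity, and that extra randomness can be avoided in hyperfiniteness exactly when the automorphism group is locally elliptic.
\end{abstract}

\section{Introduction}

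\textit{Amenability} says, heuristically, that a space can be cut into finite pieces whose boundaries are negligible. To formalize this, one has to decide which boundary is measured, whether all pieces or only most of them should be good, and whether the cutting may use randomness. This work studies these three choices for random rooted measured metric spaces (\textit{rmm spaces}). Subsection~\ref{intro:lit} reviews the earlier results, and the next two subsections describe the new ones.

\subsection{Amenability and Tilings in the Literature}
\label{intro:lit}

For countable measured equivalence relations, amenability is equivalent to hyperfiniteness by the theorem of Connes, Feldman and Weiss~\cite{CFW}; see also~\cite{Ka}. Aldous and Lyons~\cite{AL} carried this over to unimodular graphs. Their F{\o}lner condition uses the edge boundary, and its equivalence with the other conditions assumes finite expected degree; see also~\cite{Ve}.

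Khezeli~\cite{Kh} introduced unimodular rmm spaces, a class that contains unimodular graphs, Palm versions of stationary random measures and scaling limits of graphs. His amenability theorem \cite[Theorem~5.21]{Kh} states that local means, approximate means, three forms of hyperfiniteness and two F{\o}lner conditions all define the same notion. These F{\o}lner conditions concern the \emph{inner} boundary of the cell of the root in a random partition. Whether the outer or the full boundary can be used is left open in \cite[Subsection~5.6.4]{Kh}. The difficulty is that balls may have unbounded and non-integrable masses, so the boundaries are not comparable.

Tilings in which all cells are F{\o}lner sets are known for amenable groups~\cite{DHZ} and their free measure-preserving actions~\cite{CJKMST}. They are also known for bounded degree Borel graphs that are uniformly Borel amenable and F{\o}lner~\cite{ET} or have uniformly subexponential growth \cite[Theorem~B]{GMRS}. These results use uniform geometric hypotheses and give cells of uniformly bounded diameter. In our setting such a bound is impossible (Example~\ref{ex:canopy}).

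The closest result without uniform hypotheses concerns locally finite Borel metric spaces. Building on~\cite{CM} and~\cite{We}, Greb\'ik, Marks, Rozho\v{n} and Shinko \cite[Theorem~E]{GMRS} show that, modulo a null set, hyperfiniteness is equivalent to the existence of covers by two $r$-separated families of finite sets for all $r$. They also show that a non-exponential number of families is enough. Their statement does not bound the boundary of an individual set.

\subsection{Strengthening the F{\o}lner Condition}

The first task of this work is to improve the amenability theorem at both ends (Theorem~\ref{thm:main}). On the one hand, an amenable unimodular rmm space of infinite mass has nested equivariant tilings $\Pi_n$ by bounded sets such that the full $n$-boundary of every cell $C\in\Pi_n$ has mass less than $2^{-n}\mu(C)$. Moreover, no ball of radius $n$ meets three cells, and ergodic averages converge uniformly over the cells. This gives a positive answer to the question of~\cite{Kh}. To our knowledge, the existence of these tilings is new even for unimodular graphs.

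On the other hand, a space is amenable as soon as, with high probability, the $r$-neighborhood of the cell of the root is only subexponentially heavier than the cell. For discrete unimodular spaces, this replaces the worst-case hypothesis of~\cite{GMRS} by one that is required only in probability (Remark~\ref{rem:gap}).

\subsection{Removing Unimodularity and Extra Randomness}

The proof in~\cite{Kh} uses the Palm distribution of a Poisson point process, so it needs both unimodularity and extra randomness. It is remarked there that the randomness is unnecessary when there are no nontrivial automorphisms \cite[Remark~5.20]{Kh}. For graphs, i.i.d.\ labels are known to suffice~\cite{Ti}. The second task of this work is to remove unimodularity from the equivalence of approximate means and hyperfiniteness, and to find the exact obstruction to removing the randomness (Theorems~\ref{thm:general} and~\ref{thm:factor}).

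Our method is to tile the quotient of the space by its automorphism group and then lift the tiling. Several ingredients are adapted from other settings. Lemma~\ref{lem:quotient} constructs a lacunary section in the spirit of~\cite{Ke92}; such sections were applied to random measures in~\cite{KM}. Lemma~\ref{lem:thin} adapts the layered construction of~\cite{CM,We}. Lemma~\ref{lem:lift} uses the coarse geometry of locally elliptic groups~\cite{CH}. Lemma~\ref{lem:records} combines the standard ordering of a hyperfinite relation~\cite{SS} with Riesz's proof of the maximal ergodic theorem. Finite subrelations with nearly correct averages appear in~\cite{MT}. Proposition~\ref{prop:SE} is a measured relative of Ozawa's theorem on subexponential dimension growth~\cite{Oz}.

\section{Definitions and Main Results}

\subsection{Notation}

The open ball is denoted by $B_r(x)$, and $N_r(A):=\{y:d(y,A)<r\}$. The \textbf{full}, \textbf{inner} and \textbf{outer} $r$-boundaries of $A\subseteq X$ are
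\[
\partial_rA:=N_r(A)\cap N_r(X\setminus A),\qquad \din_rA:=\partial_rA\cap A,\qquad \dout_rA:=\partial_rA\setminus A.
\]
Note that $\partial_r(A\cup A')\subseteq\partial_rA\cup\partial_rA'$. If $\Pi$ is a partition, $\Pi(x)$ is the cell containing $x$. A sequence of partitions is \textbf{nested} if each is coarser than the previous one.

\subsection{Random rmm Spaces and Amenability}

We recall the setting of~\cite{Kh}. An \textbf{rmm space} $(X,o,\mu)$ consists of a metric space whose closed balls are compact, a root $o\in X$, and a Borel measure that is finite on balls. The isomorphism classes form a Polish space $\mstar$ under the Gromov--Hausdorff--Prokhorov (GHP) metric. \emph{We always assume $\mu\ne0$}, but $\mu$ may have atoms and need not have full support. A random element $\XX$ of $\mstar$ is \textbf{unimodular} if it satisfies the mass transport principle (MTP)
\[
\E\int g(\bs o,x)\,d\bs\mu(x)=\E\int g(x,\bs o)\,d\bs\mu(x)
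\]
for all measurable functions $g\ge0$ of doubly-rooted spaces. An event is \textbf{invariant} if it does not depend on the root. These events form a sigma-field $I$, and \textbf{ergodic} means that $I$ is trivial. We write $f(x)$ for $f([X,x,\mu])$, and from now on we drop the bold face in formulas.

A \textbf{factor partition} assigns a partition $\Pi$ of $X$ to $(X,\mu)$, compatibly with isomorphisms, so that the relation $y\in\Pi(x)$ is Borel. An \textbf{equivariant partition} may also depend on an additional random structure on $X$. The law of this structure given $(X,\mu)$ must be compatible with isomorphisms and independent of the root \cite[Definition~6.1]{Kh}. Adding such a structure preserves the MTP. A partition is \textbf{finite} if its cells have finite mass.

The following conditions are taken from~\cite{Kh}. The partitions in them are equivariant and finite.
\begin{itemize}
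\item[(AM)] There are measurable functions $\lambda_n\ge0$ of doubly-rooted spaces such that a.s., for all $y\in X$, $\int\lambda_n(y,\cdot)\,d\mu=1$ and $\|\lambda_n(o,\cdot)-\lambda_n(y,\cdot)\|_{L^1(\mu)}\to0$.
\item[(HF1)] There are nested $\Pi_n$ with $\bigcup_n\Pi_n(o)=X$ a.s.
\item[(HF2)] There are nested $\Pi_n$ such that a.s.\ every ball lies in some $\Pi_n(o)$.
\item[(HF3)] For all $r,\epsilon>0$, there is $\Pi$ with $\Pb[B_r(o)\not\subseteq\Pi(o)]<\epsilon$.
\item[(FO1)] For all $r,\epsilon>0$, there is $\Pi$ with $\E[\mu(\din_r\Pi(o))/\mu(\Pi(o))]<\epsilon$.
\item[(FO2)] There are nested $\Pi_n$ with $\mu(\din_r\Pi_n(o))/\mu(\Pi_n(o))\to0$ a.s.\ for all $r$.
\end{itemize}
A ratio with zero denominator is read as $\infty$. A unimodular rmm space is \textbf{amenable} if it satisfies (AM). By \cite[Theorem~5.21]{Kh}, this is also equivalent to the existence of a local mean, but our proofs do not use that theorem. The \textbf{outer} and \textbf{full versions} of (FO1) and (FO2) are obtained by replacing $\din_r$ with $\dout_r$ and $\partial_r$.

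\subsection{The Main Theorems}

We add one condition that looks much stronger than those above and one that looks much weaker.

\begin{definition}[Exhaustions]
A \textbf{tiling} of a metric space is a partition into bounded $\sigma$-compact sets such that every bounded set meets only finitely many cells. It is \textbf{$r$-thin} if every open ball of radius $r$ meets at most two cells. An \textbf{exhaustion} is a nested sequence of tilings $\Pi_n$ such that every bounded set lies in one cell of some $\Pi_n$. It is \textbf{thin} if each $\Pi_n$ is $n$-thin. A \textbf{F{\o}lner exhaustion} of $(X,\mu)$ is a thin exhaustion such that
\[
\mu(\partial_nC)<2^{-n}\mu(C)\qquad\text{for all $n$ and all }C\in\Pi_n.
\]
\end{definition}

\begin{definition}[Subexponential Expansion]
Condition (SE) holds if, for all $\eta>0$ and $r_0<\infty$, there are $r\ge r_0$ and an equivariant finite partition $\Pi$ such that
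\[
\Pb\big[\mu(N_r(\Pi(o)))\le e^{\eta r}\mu(\Pi(o))\big]\ge1-\eta.
\]
\end{definition}

\begin{theorem}[F{\o}lner Tilings]
\label{thm:main}
Let $\XX$ be a unimodular rmm space. The following are equivalent:
\begin{enumerate}[(i)]
\item The space is amenable.
\item Condition (SE) holds.
\item Any one of the outer or full versions of (FO1) or (FO2) holds.
\end{enumerate}
If $\mu(X)=\infty$ a.s., they are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item There is an equivariant F{\o}lner exhaustion.
\end{enumerate}
In that case, given integrable functions $f_1,f_2,\ldots$ on $\mstar$, the exhaustion can be chosen such that a.s.,
\begin{equation}
\label{eq:averages}
\Big|\frac1{\mu(C)}\int_Cf_j\,d\mu-\E[f_j(o)\mid I]\Big|<2^{-n}\qquad\text{for all $j\le n$ and all }C\in\Pi_n.
\end{equation}
\end{theorem}

The group $\Aut(X,\mu)$ of measure-preserving isometries is locally compact and second countable in the compact-open topology. A locally compact group is \textbf{locally elliptic} if each compact subset lies in a compact subgroup.

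\begin{theorem}[Hyperfiniteness Without Unimodularity]
\label{thm:general}
Let $\XX$ be an arbitrary random rmm space.
\begin{enumerate}[(i)]
\item Each of (HF1), (HF2), (HF3) and the existence of an equivariant thin exhaustion is equivalent to (AM).
\item Each of these four conditions can be realized by factor partitions if and only if (AM) holds and $\Aut(X,\mu)$ is a.s.\ locally elliptic.
\end{enumerate}
\end{theorem}

\begin{theorem}[F{\o}lner Tilings Without Extra Randomness]
\label{thm:factor}
Let $\XX$ be an amenable unimodular rmm space.
\begin{enumerate}[(i)]
\item Each of (FO1) and (FO2), with any of the three boundaries, can be realized by factor partitions if and only if $\Aut(X,\mu)$ is a.s.\ locally elliptic.
\item If $\mu(X)=\infty$ and $\Aut(X,\mu)$ is compact a.s., then there is a factor F{\o}lner exhaustion.
\item Assume the space is ergodic and $(X,\mu)$ is not a.s.\ isomorphic to one fixed non-rooted space. Then there is a factor F{\o}lner exhaustion if and only if $\Aut(X,\mu)$ is a.s.\ locally elliptic.
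\end{enumerate}
The exhaustions in (ii) and (iii) can be chosen to satisfy~\eqref{eq:averages}.
\end{theorem}

Theorem~\ref{thm:general} is proved in Subsection~\ref{subsec:general} and the other two in Subsection~\ref{subsec:proofs}. Section~\ref{sec:examples} shows that several natural strengthenings are false.

\section{Basic Tools}

\subsection{Mass Transport for Cells}

In a unimodular space, an equivariant $\mu$-null set a.s.\ misses the root \cite[Lemma~3.4]{Kh}. In particular, $o\in\mathrm{supp}(\mu)$ a.s. Also, $\mu(\Pi(o))>0$ a.s.\ for every equivariant tiling $\Pi$, since a tiling has countably many cells.

\begin{lemma}
\label{lem:cells}
Let $\Pi$ be an equivariant finite partition of a unimodular rmm space. If $\psi(\Pi(x),y)\ge0$ is equivariant and measurable, then
\[
\E\Big[\frac{1_{\{\mu(\Pi(o))>0\}}}{\mu(\Pi(o))}\int\psi(\Pi(o),y)\,d\mu(y)\Big]=\E\Big[\sum_{A\in\Pi:\ \mu(A)>0}\psi(A,o)\Big],
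\]
where the integrand on the left is zero when $\mu(\Pi(o))=0$.
\end{lemma}

\begin{proof}
Apply the MTP to $g(x,y):=\psi(\Pi(x),y)/\mu(\Pi(x))$, with $g(x,y):=0$ if $\mu(\Pi(x))=0$.
\end{proof}

\subsection{Automorphisms and the Quotient Space}
\label{subsec:quotient}

To treat the factor and the equivariant constructions together, we equip $X$ with a second boundedly-finite measure $\Phi$ and let $\Gamma:=\Aut(X,\mu,\Phi)$. There are two cases.
\begin{itemize}
\item In the \textbf{factor case}, $\Phi:=0$.
\item In the \textbf{Poisson case}, $\Phi:=\sum_iU_i\delta_{z_i}$, where $(z_i)$ is a Poisson point process with intensity measure $\mu$ and the $U_i$ are i.i.d.\ uniform in $[1,2]$.
\end{itemize}
By the Arzel\`a--Ascoli theorem, $\Gamma$ acts properly. That is, $\{\gamma:d(\gamma K,K)\le s\}$ is compact for all compact $K\subseteq X$ and $s<\infty$.

\begin{lemma}
\label{lem:stabilizer}
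If $A$ is Borel and $0<\mu(A)<\infty$, then $\{\gamma\in\Gamma:\gamma A=A\}$ lies in a compact subgroup. In the Poisson case, $\Gamma$ is a.s.\ compact.
\end{lemma}

\begin{proof}
Choose a closed ball $K$ with $\mu(K\cap A)>\mu(A)/2$. If $\gamma A=A$, then $\gamma K$ meets $K$. So the stabilizer of $A$ has compact closure. Taking $A=X$ proves the second claim when $\mu(X)<\infty$. Otherwise, $\Phi$ has atoms and their masses are distinct a.s. So $\Gamma$ fixes a point, and hence is compact.
\end{proof}

The orbits of $\Gamma$ are closed. So $Y:=X/\Gamma$, with the distance between orbits, is a metric space whose closed balls are compact. We identify subsets of $Y$ with $\Gamma$-invariant subsets of $X$. The projection maps open balls onto open balls of the same radius. Therefore neighborhoods, boundaries and thinness have the same meaning in $X$ and in $Y$. However, a bounded subset of $Y$ need not be bounded in $X$.

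Let $\nstar$ be the space of classes $[X,o,\mu,\Phi]$ and let $\theta(x):=[X,x,\mu,\Phi]$. Two points have the same image exactly when they are in the same orbit. So $\theta$ is a continuous injection of $Y$ into $\nstar$.

\begin{definition}
A tiling of $Y$ is \textbf{labelled} if its cells are the nonempty level sets of $\ell\circ\theta$ for a fixed Borel function $\ell:\nstar\to\mathbb R$. An exhaustion of $Y$ is labelled if all its tilings are.
\end{definition}

Labels in any standard Borel space may be used, since such a space embeds in $\mathbb R$.

\begin{convention}[Measurability]
The space $\nstar$ and its analogues with several roots are Polish, and forgetting or moving a root is continuous~\cite{Kh2}. The Arsenin--Kunugui theorem \cite[Theorem~18.18]{Ke95} says that a Borel set with $\sigma$-compact sections has a Borel projection. So the statement ``some $y\in X$ has the property $\mathcal P$'' is Borel whenever $\mathcal P$ is Borel and the set of such $y$ is always $\sigma$-compact. The quantifiers over points in our constructions are all of this type or are negations of it. This is the reason for requiring $\sigma$-compact cells. By the Lusin--Novikov theorem \cite[Theorem~18.10]{Ke95}, the countably many labels in a labelled tiling can then be listed by Borel functions. Hence countable operations on cells are Borel as well.

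Each construction is made on an invariant Borel event of probability one, which may be shrunk countably many times. For a general partition, $\mu(N_r(\Pi(o)))$ is universally measurable, which is enough for the definitions above.
\end{convention}

\section{Hyperfiniteness}

Unimodularity is not assumed in this section.

\subsection{Exhausting the Quotient}

We use the Connes--Feldman--Weiss theorem in the following form; see~\cite{CFW} and \cite[Section~2]{JKL}.

\begin{theorem}[\cite{CFW}]
\label{thm:CFW}
Let $R$ be a countable Borel equivalence relation on a standard Borel space. Assume there are Borel functions $\Lambda_n$ on $R$ such that each $\Lambda_n(t,\cdot)$ is a probability vector on the class of $t$, and $\|\Lambda_n(t,\cdot)-\Lambda_n(t',\cdot)\|_1\to0$ for all $(t,t')\in R$. Then, for every Borel probability measure, there is an $R$-invariant Borel set of full measure on which $R$ is an increasing union of Borel equivalence relations with finite classes.
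\end{theorem}

The measure need not be quasi-invariant, since it is absolutely continuous with respect to a quasi-invariant one.

\begin{lemma}
\label{lem:quotient}
There is always a labelled tiling of $Y$. If (AM) holds, there is a labelled exhaustion of $Y$.
\end{lemma}

\begin{proof}
Let $\rho$ be the metric of $\nstar$ and let $(\xi_j)$ be a dense sequence. Let $<_j$ be the lexicographic order on $\nstar$ given by the sequence $(\rho(\cdot,\xi_j),\rho(\cdot,\xi_1),\rho(\cdot,\xi_2),\ldots)$. It is a Borel linear order. By minimizing the coordinates one after another, every nonempty compact set has a least element. Let
\[
T_j:=\{x\in Y:\text{ there is no $y\in B_1(x)$ with }\theta(y)<_j\theta(x)\}.
\]
The set of such $y$ is $F_\sigma$, so this is a Borel condition. Since $\theta$ is injective, distinct points of $T_j$ are at distance at least 1.

Some $T_j$ is nonempty. Indeed, $K:=\{y\in Y:1\le d(o,y)\le2\}$ is compact and $\theta(o)\notin\theta(K)$. Choose $j$ such that $\xi_j$ is strictly closer to $\theta(o)$ than to every point of $\theta(K)$. Let $x$ minimize $\theta$ with respect to $<_j$ on the closed ball of radius 2 around $o$. Then $x\notin K$. So $B_1(x)$ lies in that ball, and $x\in T_j$. Let $T$ be the first nonempty set among $T_1,T_2,\ldots$. It does not depend on the root.

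Let $v(x)$ be the point of $T$ nearest to $x$, where ties are broken by $<_1$. Each fiber of $v$ is the intersection of a closed set and an open set. Also, $v$ maps bounded sets to bounded, and hence finite, subsets of $T$. So the label $(\theta(v(x)),\lceil d(x,T)\rceil)$ defines a tiling of $Y$.

Now assume (AM). On the Borel set $\mathcal T\subseteq\nstar$ of spaces whose root is in $T$, moving the root within $T$ defines a countable Borel equivalence relation $R$. For $x,y\in T$, let
\[
\Lambda_n(\theta(x),\theta(y)):=\int_X\lambda_n(x,z)1_{\{v(z)=y\}}\,d\mu(z),
\]
where any representative of the orbit $x$ may be used. The classes on which these functions satisfy the hypotheses of Theorem~\ref{thm:CFW} form a Borel set. It contains $\theta(v(o))$ a.s., because (AM) holds for all points of $X$ simultaneously. Apply the theorem on this set to the law of $\theta(v(o))$, and let $R_n\uparrow R$ be the resulting finite relations. Give $x\in Y$ the $n$th label
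\[
\big(\text{the $<_1$-least element of the $R_n$-class of }\theta(v(x)),\ \max\{n,\lceil d(x,T)\rceil\}\big).
\]
The level sets are finite unions of cells of the previous tiling, and they are nested in $n$. On any bounded set, both coordinates are constant for large $n$.
\end{proof}

\subsection{Thin Tilings}

\begin{lemma}
\label{lem:thin}
Assume $Y$ has a labelled exhaustion $(P_m)$. Let $Q$ be a labelled tiling of $Y$ and $r,\delta>0$. Then there is an $r$-thin labelled tiling $Q'$, coarser than $Q$, with $\Pb[B_r(o)\not\subseteq Q'(o)]<\delta$.
\end{lemma}

\begin{proof}
Call two cells of $Q$ adjacent if their distance is less than $2r$. This graph is locally finite. Let $V_j(x)$ be the union of the cells at graph distance at most $j$ from $Q(x)$. The set $W_m:=\bigcup\{V_m(x):x\in B_{r+m}(o)\}$ is bounded in $Y$. So, after passing to a deterministic subsequence of $(P_m)$, we may assume
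\begin{equation}
\label{eq:fast}
\Pb[W_m\not\subseteq P_m(o)]<\delta2^{-m}\qquad(m\ge1).
\end{equation}
Let $J_0:=\emptyset$ and, for $n\ge1$,
\[
J_n:=\{x:V_{m-n+1}(x)\subseteq P_m(x)\text{ for all }m\ge n\}.
\]
Each $J_n$ is a union of cells of $Q$. If $y\in V_1(x)$, then $V_{m-n}(y)\subseteq V_{m-n+1}(x)$. Hence
\begin{equation}
\label{eq:layers}
x\in J_n\quad\Longrightarrow\quad V_1(x)\subseteq J_{n+1}\cap P_n(x).
\end{equation}
If $W_m\subseteq P_m(o)$ for all $m\ge n$, then $B_{r+n}(o)\subseteq J_n\cap P_n(o)$. So, by~\eqref{eq:fast} and the Borel--Cantelli lemma, $J_n\uparrow Y$ a.s. Also, $B_r(o)\subseteq J_1\cap P_1(o)$ with probability greater than $1-\delta$.

Let $Q'$ consist of the nonempty sets $(J_n\setminus J_{n-1})\cap C$ with $C\in P_n$, labelled by $n$ and the label of $C$. By~\eqref{eq:layers}, they are bounded unions of cells of $Q$. It remains to check thinness. Given an open ball $B$ of radius $r$, take the least $n$ such that $B$ meets $J_n$, and let $x\in B\cap J_n$. Then $B\subseteq V_1(x)\subseteq J_{n+1}\cap P_n(x)$. So $B$ meets only the layers $n$ and $n+1$, and at most one cell in each.
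\end{proof}

\subsection{Lifting to the Space}

Let $(Q_n)$ be a labelled exhaustion of $Y$. Regard $L\in Q_n$ as a subset of $X$, and join two of its points if their distance is less than $s:=2n+\diam_Y(L)$. Let $\hat Q_n$ be the partition of $X$ into the connected components of these graphs. We call $(\hat Q_n)$ the \textbf{lift} of $(Q_n)$.

\begin{lemma}
\label{lem:lift}
If $\Gamma$ is a.s.\ locally elliptic, then $(\hat Q_n)$ is an exhaustion of $X$ and is a factor of $(X,\mu,\Phi)$. For $L\in Q_n$, the cells of $\hat Q_n$ inside $L$ are permuted transitively by $\Gamma$, and an open ball of radius $n$ meets at most one of them.
\end{lemma}

\begin{proof}
Distinct components of $L$ are at distance at least $2n$. This gives the last claim. It also shows that bounded sets meet finitely many components, and that the components are relatively closed in $L$ and hence $\sigma$-compact. The scale $s$ increases along nested cells and tends to infinity. So the partitions are nested and every bounded set is eventually in one cell. If $x,y\in L$, then $d(x,\gamma y)\le\diam_Y(L)<s$ for some $\gamma$, which proves transitivity.

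It remains to show that the components are bounded. Choose a compact $K\subseteq X$ with $L\subseteq\Gamma K$, and a compact subgroup $H$ containing $\{\gamma:d(\gamma K,K)\le s\}$. Fix $x_0\in L$ and $\gamma_0$ with $x_0\in\gamma_0K$. Along a path $x_0,x_1,\ldots$ in $L$, choose $\gamma_i$ with $x_i\in\gamma_iK$. Then $\gamma_i^{-1}\gamma_{i+1}\in H$ for all $i$. So the component of $x_0$ lies in the compact set $\gamma_0HK$.
\end{proof}

\subsection{Proof of the Hyperfiniteness Theorem}
\label{subsec:general}

Two simple devices are used here and in the next section. The \textbf{default density} at $x$ is the uniform probability density on $B_k(x)$, where $k$ is the least positive integer with $\mu(B_k(x))>0$. Next, if probability densities $\lambda(x,\cdot)$ depend on extra randomness, let $\bar\lambda$ be their expectation with $(X,\mu)$ fixed. The law of the extra randomness does not depend on the root. So $\bar\lambda$ is a function of the doubly-rooted space, each $\bar\lambda(x,\cdot)$ is a probability density, and
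\begin{equation}
\label{eq:jensen}
\|\bar\lambda(o,\cdot)-\bar\lambda(y,\cdot)\|_1\le\E\big[\|\lambda(o,\cdot)-\lambda(y,\cdot)\|_1\ \big|\ X,o,\mu\big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\textbf{Construction.} Assume (AM). Work in the Poisson case for (i) and in the factor case for (ii), so that $\Gamma$ is locally elliptic in both. Start with Lemma~\ref{lem:quotient} and apply Lemma~\ref{lem:thin} repeatedly, with $r=n$ and $\delta=2^{-n}$ at step $n$. By the Borel--Cantelli lemma, this gives a thin labelled exhaustion of $Y$. By Lemma~\ref{lem:lift}, its lift $(\Pi_n)$ is a thin exhaustion of $X$ with
\begin{equation}
\label{eq:padded}
\Pb[B_n(o)\not\subseteq\Pi_n(o)]<2^{-n}.
\end{equation}
Every exhaustion satisfies (HF2), and (HF2) implies (HF1) and (HF3) with the same partitions. So it is enough to prove the converses for (HF1) and (HF3).

\textbf{Necessity of (AM).} Given finite partitions $\Pi_n$, let $\lambda_n(x,\cdot)$ be the uniform density on $\Pi_n(x)$ if this cell has positive mass, and the default density otherwise. Under (HF1), for every $y$, one has $\lambda_n(o,\cdot)=\lambda_n(y,\cdot)$ for all large $n$. So $(\bar\lambda_n)$ satisfies (AM) by~\eqref{eq:jensen} and bounded convergence. Under (HF3), choose $\Pi_n$ satisfying~\eqref{eq:padded}. If $y\in B_n(o)$ and $\mu(B_n(o))>0$, the right side of~\eqref{eq:jensen} is at most $2\Pb[B_n(o)\not\subseteq\Pi_n(o)\mid X,o,\mu]$. These bounds have summable expectations, so they tend to zero a.s.

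\textbf{Necessity of local ellipticity.} Now the partitions are factors, so $\Gamma=\Aut(X,\mu)$ permutes their cells. Under (HF1), the stabilizers $\Gamma_n=\{\gamma:\gamma o\in\Pi_n(o)\}$ are Borel subgroups increasing to $\Gamma$. For large $n$ they have positive Haar measure, and hence are open by the Steinhaus--Weil theorem. So each compact subset of $\Gamma$ lies in $\Gamma_n$ for all large $n$, and Lemma~\ref{lem:stabilizer} applies.

Under (HF3), let
\[
S_r:=\{\gamma\in\Gamma:d(o,\gamma o)<r\}.
\]
Choose $\Pi_n$ satisfying~\eqref{eq:padded}. Almost surely, for all large $n$, the cell $\Pi_n(o)$ has positive mass and is preserved by $S_n$. Every compact subset of $\Gamma$ lies in $S_n$ for large $n$, so Lemma~\ref{lem:stabilizer} applies again.
\end{proof}

\section{The F{\o}lner Conditions}

In this section, the space is unimodular.

\subsection{Subexponential Expansion}

\begin{proposition}
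\label{prop:SE}
(SE) implies (AM).
\end{proposition}

\begin{proof}
Fix a large $n$. Let $\eta:=2^{-n}$, and take $r\ge4^n$ and $\Pi$ as in (SE). For a cell $A$, let $A^*$ be the support of $\mu|_A$, so that $N_r(A^*)\subseteq N_r(A)$. Call $A$ \emph{good} if $\mu(A)>0$ and $\mu(N_r(A^*))\le e^{\eta r}\mu(A)$. Since $o\in\mathrm{supp}(\mu)$ a.s., the cell $\Pi(o)$ is good with probability at least $1-\eta$. The union of the sets $A\setminus A^*$ over the good cells is null, so it a.s.\ misses $o$.

Let $M$ be the number of good cells $A$ with $d(o,A^*)<r$. By Lemma~\ref{lem:cells}, $\E M\le e^{\eta r}$. Put $t:=e^{-2\eta r}$. Let $E_n$ be the event that $\Pi(o)$ is good, $o\in\Pi(o)^*$ and $tM\le\frac12$. Markov's inequality gives
\[
\Pb[E_n^c]\le\eta+2e^{-\eta r}\le2^{-n}+2e^{-2^n}.
\]
For good cells $A$, define
\[
w(x,A):=\max\{e^{-4\eta d(x,A^*)},t\}-t,\qquad W(x):=\sum_{A\text{ good}}w(x,A).
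\]
If $0<W(x)<\infty$, let $\lambda_n(x,\cdot):=W(x)^{-1}\sum_Aw(x,A)1_A/\mu(A)$. Otherwise, use the default density.

Assume $E_n$ holds. Then $M\ge1$, so $t\le\frac12$ and $tM\le\frac12\le1-t\le W(o)\le M$. Let $y\in B_n(o)$ and $a_n:=e^{4\eta n}-1$. A good cell that is not counted in $M$ has $w(o,A)=w(y,A)=0$, because $r-n\ge r/2$. For the other good cells, $|w(y,A)-w(o,A)|\le a_n(w(o,A)+t)$. Hence
\[
\sum_A|w(y,A)-w(o,A)|\le a_n(W(o)+tM)\le2a_nW(o).
\]
Since $a_n\to0$, for large $n$ this gives $0<W(y)<\infty$ and $\|\lambda_n(o,\cdot)-\lambda_n(y,\cdot)\|_1\le4a_n$. By~\eqref{eq:jensen},
\[
\sup_{y\in B_n(o)}\|\bar\lambda_n(o,\cdot)-\bar\lambda_n(y,\cdot)\|_1\le4a_n+2\Pb[E_n^c\mid X,o,\mu].
\]
This tends to zero a.s., since $\sum_n\Pb[E_n^c]<\infty$.
\end{proof}

\subsection{The Quotient Measure}
\label{subsec:measure}

In Subsections~\ref{subsec:measure} and~\ref{subsec:merging}, we assume that (AM) holds and that $\Gamma$ is a.s.\ locally elliptic. Fix a labelled exhaustion $(P_m)$ of $Y$ and its lift $(\hat P_m)$.

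Let $k_m$ be the number of cells of $\hat P_1$ inside $P_1(o)\cap\hat P_m(o)$, so that $1\le k_m<\infty$. For a Borel set $E\subseteq P_m(o)$ of $Y$, define
\[
\nu(E):=\mu(E\cap\hat P_m(o))/k_m.
\]
The set $P_m(o)\cap\hat P_{m+1}(o)$ is a finite disjoint union of $\Gamma$-translates of $\hat P_m(o)$. So replacing $m$ by $m+1$ multiplies the numerator and the denominator by the same number. Thus $\nu$ is a well defined boundedly-finite measure on $Y$. Any two roots eventually lie in the same cell of $\hat P_m$, so changing the root only multiplies $\nu$ by a positive constant. In particular, the signs of $\nu$-integrals and the event $\nu(Y)=\infty$ do not depend on the root. If $\Gamma$ is compact, then $k_m$ is eventually constant and $\nu$ is a multiple of the image of $\mu$.

By Lemma~\ref{lem:cells} for $\hat P_m$, every nonnegative or integrable Borel function $f$ on $\nstar$ satisfies
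\begin{equation}
\label{eq:mean}
\E f(o)=\E\Big[\frac1{\nu(P_m(o))}\int_{P_m(o)}f\,d\nu\Big].
\end{equation}

\begin{lemma}
\label{lem:ratio}
Let $(Q_n)$ be any labelled exhaustion of $Y$, let $L\in Q_n$, and let $C\subseteq L$ be a cell of $\hat Q_n$. There is $c>0$ such that $\nu(\partial_nL)=c\mu(\partial_nC)$ and $\int_Lf\,d\nu=c\int_Cf\,d\mu$ for all Borel $f\ge0$ on $Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}, $L$ is the union of the translates $C'$ of $C$, the sets $N_n(C')$ are disjoint, and $\partial_nL$ is the disjoint union of the sets $\partial_nC'$. Choose $m$ with $N_n(L)\subseteq P_m(o)$ and $2m>\diam\,N_n(C)$. Then each $N_n(C')$ lies in a single cell of $\hat P_m$. The number $k$ of those lying in $\hat P_m(o)$ is finite, and it is positive by transitivity. Take $c:=k/k_m$.
\end{proof}

\subsection{Merging the Cells}
\label{subsec:merging}

The next lemma turns an inequality that holds on average into one that holds in every cell. Cells of zero mass are allowed in it, and the number of cells per unit mass may be infinite.

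\begin{lemma}[Merging at Records]
\label{lem:records}
Assume $\nu(Y)=\infty$ a.s. Let $Q$ be a labelled tiling of $Y$ and $r>0$. Let $\psi(A,y)$ be a real Borel function of the label of $A\in Q$ and of $\theta(y)$. Assume that $\psi(A,y)=0$ for $y\notin N_r(A)$ and that $\E\sum_A|\psi(A,o)|<\infty$. Put $w(A):=\int\psi(A,y)\,d\nu(y)$. Then there are an invariant event $\Omega\subseteq\nstar$ and a labelled tiling $Q'$ coarser than $Q$ such that
\begin{equation}
\label{eq:maximal}
\E\Big[1_\Omega\sum_{A\in Q}\psi(A,o)\Big]\le0,
\end{equation}
and a.s.\ outside $\Omega$, every $L\in Q'$ satisfies $\sum_{A\subseteq L}w(A)>0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:mean}, all the integrals $w(A)$ converge absolutely a.s.

\textbf{Ordering.} Assign a sequence $(a_m)_{m\ge0}$ to each $A\in Q$. Here $a_0$ is the label of $A$. For $m\ge1$, $a_m$ is the label of the cell of $P_m$ containing $A$, or $-\infty$ if there is no such cell. The sequences of two cells are distinct but eventually equal. Compare them at the last index where they differ. This is a linear order on $Q$ that does not depend on the root. If two cells lie in the same $D\in P_m$, their sequences agree from index $m$ on, so every cell between them lies in $D$ too. Hence all intervals $[A',A]$ are finite. The \emph{weight} of an interval is the sum of $w$ over its cells.

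Call $A$ a \emph{record} if $[A',A]$ has positive weight for all $A'\le A$. Let $\Omega$ be the event that there is no record. On $\Omega$, let $Q':=Q$.

\textbf{Merging.} Almost surely, there is no first record and no last record. To see this, let $F$ be the union of those of the two that exist. Then $N_k(F)$ is bounded in $Y$, and~\eqref{eq:mean} gives
\[
\Pb[o\in N_k(F)]=\E\Big[\frac{\nu(N_k(F)\cap P_m(o))}{\nu(P_m(o))}\Big].
\]
The right side tends to zero as $m\to\infty$, because $\nu(Y)=\infty$. As $k$ is arbitrary, $F=\emptyset$ a.s. Since intervals are finite, it follows that outside $\Omega$ every cell has records on both sides. For each pair $A'<A$ of consecutive records, merge the cells in $(A',A]$ and give their union the label of $A$. This interval has positive weight since $A$ is a record. This defines $Q'$.

\textbf{Proof of~\eqref{eq:maximal}.} For $D\in P_m$, call an interval \emph{bad in $D$} if its weight is at most zero and the $r$-neighborhoods of all its cells lie in $D$. There are finitely many such intervals. Select the one with the largest right end, taking the shortest in case of a tie. Repeat this among the bad intervals that lie entirely to the left of the last selected one, until none is left. The selected intervals are disjoint and cover the right ends of all intervals that are bad in $D$.

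Let $\mathcal A_m$ be the set of cells in the selected intervals, for all $D\in P_m$. Let $h_m(y):=1_\Omega\sum_{A\in\mathcal A_m}\psi(A,y)$. On $\Omega$, the integral $\int_Dh_m\,d\nu$ is the total weight of the intervals selected in $D$, which is at most zero. So $\E h_m(o)\le0$ by~\eqref{eq:mean}. On $\Omega$, every cell is the right end of an interval of weight at most zero, and hence belongs to $\mathcal A_m$ for all large $m$. Now~\eqref{eq:maximal} follows by dominated convergence.
\end{proof}

\begin{proposition}
\label{prop:folner}
Assume $\nu(Y)=\infty$ a.s., and let $f_1,f_2,\ldots$ be integrable functions on $\mstar$. Then $X$ has a F{\o}lner exhaustion that is a factor of $(X,\mu,\Phi)$ and satisfies~\eqref{eq:averages}.
\end{proposition}

\begin{proof}
Let $g_j:=f_j-\E[f_j(o)\mid I]$. If $\Omega\subseteq\nstar$ is invariant, then its probability given $[X,o,\mu]$ does not depend on the root, so it is $I$-measurable. Hence
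\begin{equation}
\label{eq:centered}
\E[1_\Omega\,g_j(o)]=0.
\end{equation}
Let $Q_0:=P_1$. Given $Q_{n-1}$, put $\epsilon:=2^{-n}$. We construct a coarser $n$-thin labelled tiling $Q_n$ such that $\Pb[B_n(o)\not\subseteq Q_n(o)]\le\epsilon$ and a.s., for all $L\in Q_n$ and $j\le n$,
\begin{equation}
\label{eq:goal}
\nu(\partial_nL)<\epsilon\nu(L),\qquad\int_L(\epsilon+g_j)\,d\nu>0,\qquad\int_L(\epsilon-g_j)\,d\nu>0.
\end{equation}
Each of these properties survives when the tiling is replaced by a coarser tiling. So we can arrange them one at a time.

For $k\ge1$, let $Q^k$ be obtained from $Q_{n-1}$ by Lemma~\ref{lem:thin} with $r=n$ and $\delta=\epsilon2^{-k}$. Thinness gives
\begin{equation}
\label{eq:two}
\sum_{A\in Q^k}1_{\partial_nA}(o)\le2\cdot1_{\{B_n(o)\not\subseteq Q^k(o)\}}.
\end{equation}
Apply Lemma~\ref{lem:records} to $Q^k$ and $\psi(A,y):=\epsilon1_A(y)-1_{\partial_nA}(y)$. By~\eqref{eq:maximal} and~\eqref{eq:two}, the exceptional event $\Omega_k$ satisfies $\epsilon\Pb[\Omega_k]\le2\epsilon2^{-k}$. So a.s.\ there is a least $k$ such that $\Omega_k$ does not occur, and this $k$ does not depend on the root. Use the merged tiling for this $k$. It is $n$-thin, and it satisfies the first inequality in~\eqref{eq:goal} because the boundary is subadditive. The probability that it cuts $B_n(o)$ is at most $\sum_k\epsilon2^{-k}=\epsilon$.

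Next, apply Lemma~\ref{lem:records} another $2n$ times in succession, with $\psi(A,y):=1_A(y)(\epsilon\pm g_j(y))$. Each time, \eqref{eq:maximal} and~\eqref{eq:centered} give $\epsilon\Pb[\Omega]\le0$. This produces $Q_n$.

By the Borel--Cantelli lemma, $(Q_n)$ is an exhaustion of $Y$. By~\eqref{eq:goal} and Lemmas~\ref{lem:lift} and~\ref{lem:ratio}, its lift has the required properties.
\end{proof}

\subsection{Proofs of the F{\o}lner Tiling Theorems}
\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each condition in (iii) implies that, for any fixed $r$, the ratio $\mu(\dout_r\Pi(o))/\mu(\Pi(o))$ can be made arbitrarily small in probability. This implies (ii), and (ii) implies (i) by Proposition~\ref{prop:SE}.

Assume (i), and take the thin exhaustion satisfying~\eqref{eq:padded}. By Lemma~\ref{lem:cells} and thinness, as in~\eqref{eq:two},
\begin{equation}
\label{eq:meanboundary}
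\E\Big[\frac{\mu(\partial_n\Pi_n(o))}{\mu(\Pi_n(o))}\Big]\le\E\Big[\sum_{A\in\Pi_n}1_{\partial_nA}(o)\Big]\le2^{1-n}.
\end{equation}
These bounds are summable, so (FO1) and (FO2) hold with all three boundaries.

It is clear that (iv) implies (iii). Finally, assume (i) and $\mu(X)=\infty$ a.s. In the Poisson case, $\Gamma$ is compact by Lemma~\ref{lem:stabilizer}, and hence $\nu(Y)=\infty$. So Proposition~\ref{prop:folner} gives (iv) and~\eqref{eq:averages}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
We work in the factor case.

(i) If $\Gamma$ is locally elliptic, the exhaustion in~\eqref{eq:meanboundary} can be taken to be a factor. For the converse, it is enough to consider the inner and the outer boundary. Lemma~\ref{lem:cells} gives
\[
\Pb[B_r(o)\not\subseteq\Pi(o)]\le\E\big[\min\{1,\mu(\din_r\Pi(o))/\mu(\Pi(o))\}\big].
\]
So the inner conditions imply (HF3) with factor partitions, and Theorem~\ref{thm:general} applies.

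For the outer conditions, fix $r,\epsilon>0$. Call a cell $A$ good if $\mu(A)>0$ and $\mu(\dout_rA)\le\epsilon\mu(A)$. Choose a finite factor partition in which $\Pi(o)$ is good with probability at least $1-\epsilon$. By Lemma~\ref{lem:cells}, the expected number of good cells other than $\Pi(o)$ that meet $B_r(o)$ is at most $\epsilon$. So, with probability at least $1-2\epsilon$, the cell $\Pi(o)$ is good and no other good cell meets $B_r(o)$. Automorphisms map good cells to good cells. Hence, on this event, $S_r$ preserves $\Pi(o)$, and so lies in a compact subgroup by Lemma~\ref{lem:stabilizer}. Since $\epsilon$ and $r$ are arbitrary, $\Gamma$ is a.s.\ locally elliptic.

(ii) Here $\nu(Y)=\infty$ a.s., so Proposition~\ref{prop:folner} applies.

(iii) Necessity follows from (i). For sufficiency, we check that $\nu(Y)=\infty$ a.s. If not, then $\nu(Y)<\infty$ a.s.\ by ergodicity. The probability measure $\theta_*\nu/\nu(Y)$ on $\nstar$ does not depend on the root, so it is a.s.\ constant. It is carried by $\theta(X)$, and the sets $\theta(X)$ of non-isomorphic spaces are disjoint. So $(X,\mu)$ is a.s.\ isomorphic to one fixed space, contrary to the assumption.
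\end{proof}

\section{Some Applications and Examples}
\label{sec:examples}

\subsection{Applications}

\begin{remark}[Exponential Gap]
\label{rem:gap}
For a unimodular rmm space, let
\[
\kappa(r):=\inf_\Pi\E\big[\mu(N_r(\Pi(o)))/\mu(\Pi(o))\big],
\]
where $\Pi$ ranges over the equivariant finite partitions. By Theorem~\ref{thm:main} and Markov's inequality, $\kappa\equiv1$ if the space is amenable, and $\liminf_{r\to\infty}r^{-1}\log\kappa(r)>0$ otherwise. The 3-regular tree, partitioned into singletons, shows that no faster growth can be claimed. In a discrete space, an equivariant cover by $k$ families of finite sets, each family being $2r$-separated, gives a partition in which every $r$-ball meets at most $k$ cells. Then $\kappa(r)\le k$ by Lemma~\ref{lem:cells}. So, in the unimodular case, the non-exponential covering hypothesis of~\cite{GMRS} implies (SE).
\end{remark}

\begin{corollary}[Subexponential Growth]
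A unimodular rmm space is amenable if $r_n^{-1}\log\mu(B_{r_n}(o))\to0$ in probability for some sequence $r_n\to\infty$.
\end{corollary}

\begin{proof}
In the Poisson case, $\Gamma$ is compact, so the first claim of Lemma~\ref{lem:quotient} gives an equivariant tiling $\Pi$ of $X$. Almost surely, $\mu(\Pi(o))>0$ and $N_{r_n/2}(\Pi(o))\subseteq B_{r_n}(o)$ for large $n$. So (SE) holds.
\end{proof}

Problem~3.2 of~\cite{Kh} asks about approximation by compact spaces. In the ergodic amenable case, an arbitrary choice of cells provides such an approximation.

\begin{corollary}[Soficity]
Let $\XX$ be unimodular, ergodic and amenable, with $\mu(X)=\infty$ a.s. It has an equivariant F{\o}lner exhaustion with the following property a.s. For every choice of cells $C_n\in\Pi_n$, the compact spaces $(\overline{C_n},\mu|_{C_n})$, rooted at a point $x_n$ with law proportional to $\mu|_{C_n}$, converge weakly to the law of $\XX$.
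\end{corollary}

\begin{proof}
Let $(f_j)$ be a convergence-determining sequence of bounded continuous functions on $\mstar$. By~\eqref{eq:averages}, $[X,x_n,\mu]$ converges weakly to the law of $\XX$. With probability at least $1-2^{-n}$, one has $B_n(x_n)\subseteq C_n$. In this case, $[X,x_n,\mu]$ and $[\overline{C_n},x_n,\mu|_{C_n}]$ have the same open ball of radius $n$. So their GHP distance tends to zero in probability.
\end{proof}

\subsection{Examples}

The graphs below carry the graph distance and the counting measure. Since balls are open, $\dout_2A$ is the usual outer vertex boundary.

\begin{example}[Connected Cells and Edge Boundaries]
Fix an integer $K\ge1$. Consider the one-ended tree with levels $0,1,2,\ldots$ in which each node of level $n+1$ has $D_n:=K2^{n+2}$ children. Let $L_n:=D_0\cdots D_{n-1}$, with $L_0:=1$. Replace each node of level $n$ by $2^{-n}L_n$ vertices, and join all of them to all vertices of the parent node. Choose the root at level $n$ with probability $2^{-n-1}$.

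In the finite graph formed by a node of level $N$ and its descendants, level $n$ has $2^{-n}L_N$ vertices. So the rooted graph is the local limit of these finite graphs, and hence is unimodular. It also satisfies (HF1): let $\Pi_n$ have one cell for each node of level $n$ together with its descendants, and singletons above level $n$. So it has an equivariant F{\o}lner exhaustion.

However, let $A$ be a finite connected set of vertices whose highest node has level $n$. Then $|A|\le\sum_{i\le n}2^{-i}L_n<2L_n$. Also, $\dout_2A$ contains all $2^{-n-1}L_{n+1}=2KL_n$ vertices of the parent of that node. Thus $|\dout_2A|>K|A|$. So the cells cannot be required to be connected in (iii) or (iv) of Theorem~\ref{thm:main}. By summing over components, every finite nonempty set $A$ has more than $K|A|$ boundary edges. So the theorem has no moment-free analogue for the edge boundary.
\end{example}

\begin{example}[Canopy Tree]
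\label{ex:canopy}
In the canopy tree, the leaves form level 0 and every other vertex has two children and one parent. It is unimodular when rooted at level $n$ with probability $2^{-n-1}$. Cutting above level $n$ as in the previous example gives a factor exhaustion. So it is amenable and its automorphism group is locally elliptic.

If a finite set $A$ contains no leaf, then at least $2|A|$ edges touch $A$. These edges form a forest on $A\cup\dout_2A$, so $|\dout_2A|\ge|A|$. Hence, for $n\ge2$, every cell of $\Pi_n$ in a F{\o}lner exhaustion contains a leaf. In particular, the diameters of the cells of $\Pi_n$ are unbounded. But the automorphism group is transitive on the leaves, so in a factor partition all cells containing a leaf have the same diameter. Thus there is no factor F{\o}lner exhaustion, and the exclusion of fixed spaces in Theorem~\ref{thm:factor}(iii) cannot be dropped.
\end{example}

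\begin{example}[Grandparent Graph]
Fix an end of the 3-regular tree and join each vertex to its grandparent. The resulting graph is transitive and not unimodular, and its automorphisms preserve the parent relation. The uniform distributions on the first $n$ ancestors satisfy (AM). So the graph has an equivariant thin exhaustion by Theorem~\ref{thm:general}. But it contains a spanning 3-regular tree, so $|\dout_2A|\ge|A|$ for all finite $A$. Hence unimodularity is needed in Theorem~\ref{thm:main}.
\end{example}

\end{document}
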